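\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\Sur}{\mathcal{S}ur}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ar}[1]{(\!(#1)\!)}
\newcommand{\lgG}{\lceil\log_2|G|\rceil}

\title[Modular envelopes with a finite gauge group]{Modular envelopes with a finite gauge group and their stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markl proved that the modular envelope of the terminal non-$\Sigma$ cyclic operad is terminal. Our {\bf aim} is to extend his theorem to open strings with a finite gauge group $G$. The failure of terminality is then measured by the monodromy group and by a quotient of the Schur multiplier $H_2(G)$. We prove that all values of the homological invariant occur from genus $\lgG$ on, which is optimal, and that the invariant is complete from genus $2\lgG+2$ on. For solvable groups we get a range that is optimal up to three handles. As an {\bf application}, the Livingston--Dunfield--Thurston classification of $G$-coverings of surfaces holds in a range logarithmic in $|G|$, instead of the linear one known so far.
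\end{abstract}

\maketitle

\section*{Introduction}

The modular envelope of a cyclic operad is the modular operad that it freely generates. For the associative operad it is as small as one could hope. Markl's theorem~\cite{markl} states that the envelope of the terminal non-$\Sigma$ cyclic operad is the terminal non-$\Sigma$ modular operad. In other words, an element of $\Mod(\Ass)$ is determined by its genus and by the multicyclic order of its legs. Earlier descriptions of this envelope are due to Chuang and Lazarev~\cite{CL} and to Doubek~\cite{doubek}.

Markl asked how far this extends to other geometric objects. There are two general answers. Kaufmann and Lucas~\cite{KL} showed that an operad of sets becomes terminal once it is absorbed into the arities, and so settled his question about dihedral operads. Giansiracusa~\cite{gian} identified derived envelopes of structured discs with moduli spaces of structured surfaces; see~\cite{FV} for the case of principal bundles. Neither answer provides a list of invariants that determine an element of the envelope.

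We look for such a list for the operad $\Ass_G$ of associative algebras with an action of a finite group $G$. This leads to the classification of $G$-coverings of surfaces. Livingston~\cite{liv} proved that connected coverings of closed surfaces are classified by $H_2(G)$ after handles are added. Dunfield and Thurston~\cite{DT} showed that no handles need to be added if the genus is large enough, and Catanese, L\"onne and Perroni~\cite{CLP} extended this to branched coverings. For special families, such as abelian groups~\cite{edmonds}, the classification is known in every genus. For arbitrary $G$, the explicit ranges known to us are {\em linear\/} in $|G|$. Every covering of a surface of genus $>|G|$ is a stabilization~\cite[Proposition~6.16]{DT}, and the stable range in Putman's theorem on the stabilizers of coverings starts at $2|G|+2$~\cite[Theorem~C]{putman}. Lubotzky~\cite{lub} asked for a quantitative estimate for simple groups, pointing to the logarithmic bounds known for free groups.

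Our {\bf main result} is Theorem~\ref{main}. It describes the elements of $\Mod(\Ass_G)$ with connected covering as a torsor under an explicit quotient of $H_2(G)$. Every point of the torsor is attained in geometric genus $\gamma\geq\lgG$, and it is attained exactly once if
\begin{itemize}
\item $G$ is arbitrary and $\gamma\geq 2\lgG+2$, or
\item $G$ is solvable of composition length $\ell$ and $\gamma\geq\ell+3$, or
\item $G$ is trivial and $\gamma\geq 0$.
\end{itemize}
The last case is Markl's theorem. For $G=(\Z/2)^\ell$ the description fails in every genus below $\ell=\log_2|G|$. The main {\bf tool} is Proposition~\ref{curve}, which finds a non-separating simple closed curve with trivial holonomy by a Hilbert space argument.

\subsection*{Perspectives}
The best statement one could expect is that the invariant is complete in genus $\log_2|G|+O(1)$ for every finite group. We prove this for solvable groups, but not in general. For non-abelian simple groups our range is twice as large. One cannot expect a range independent of the simple group, because the surface analogue of Wiegold's conjecture is false~\cite{FL}.

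\subsection*{Notations and conventions}
The group $G$ is finite, and homology has integer coefficients unless stated otherwise. Operads live in the category of sets and follow the conventions of~\cite{markl}: they are indexed by finite sets, and neither units nor stability are required. A surface of geometric genus $\gamma$ with $b$ boundary circles has operadic genus $g=2\gamma+b-1$. The word genus without an adjective means $\gamma$.

\subsection*{Assumptions}
We use the classification of surfaces and the change of coordinates principle~\cite[\S1.3]{FM}, handle decompositions of $3$-manifolds, and the isomorphism $\Omega^{SO}_2(BG)\cong H_2(G)$. The only other input is a connectivity theorem of Putman, stated in Section~\ref{sec:cancel}.

\section{Gauged discs and the first try}

\begin{definition}
A {\em $G$-surface\/} is a compact connected oriented surface $X$ with a principal $G$-bundle $P\to X$. Its {\em monodromy group\/} is the image of the holonomy $\pi_1(X)\to G$. We call $X$ {\em full\/} if this image is $G$, that is, if $P$ is connected.

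A system of {\em teeth\/} labelled by a finite set $S$ consists of disjoint closed intervals in $\partial X$, one for each $s\in S$, with a section of $P$ over each of them.
\end{definition}

Let $\Sur_G\ar{S;g}$ be the set of isomorphism classes of $G$-surfaces with non-empty boundary, teeth labelled by $S$, and operadic genus $g$. Gluing teeth so that the sections match makes $\Sur_G$ a modular operad. Its part of operadic genus $0$ consists of discs. It is the cyclic operad
\[
\Ass_G\ar{S}=\{\text{cyclic orders of }S\}\times (G\backslash G^S),
\]
where $G$ acts diagonally. To compose along $u$ and $v$, one chooses representatives with equal entries at $u$ and $v$, deletes these entries, and merges the cyclic orders. For trivial $G$ we obtain $\Ass$, the symmetrization of the terminal non-$\Sigma$ cyclic operad.

\begin{definition}
A {\em $G$-multicyclic order\/} $\sfS$ on $S$ consists of a decomposition of $S$ into $b\geq 1$ possibly empty cyclically ordered sets, an element $h_s\in G$ for each $s\in S$, and a conjugacy class of $G$ for each empty cycle. The cycles themselves are not ordered. We call $\sfS$ {\em admissible\/} if the product of all the $h_s$ and of representatives of all these classes lies in $[G,G]$.
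\end{definition}

Each element of $\Sur_G\ar{S;g}$ determines such an $\sfS$, its {\em type}. The cycles are the boundary circles, $h_s$ is the parallel transport from the tooth $s$ to the next one, and the classes are the holonomies of the circles without teeth. The type describes the boundary, with its bundle and its teeth, up to isomorphism. The first guess is that, as for trivial $G$, the type and the genus determine the element.

\begin{example}
The guess is wrong, even for full surfaces. Let $G=(\Z/2)^2$ have the basis $t,t'$. Consider surfaces of genus $2$ with one boundary circle and no teeth, whose two handles carry the holonomies
\[
(t,1),\ (t',1)\qquad\text{respectively}\qquad (t,t'),\ (1,1).
\]
Both are full and have trivial boundary holonomy. After the boundary is capped, they represent different classes of $H_2(G)=\Z/2$.
\end{example}

\section{The surface model}

The following is the statement about connected components that underlies the theorems of~\cite{gian,FV}. We give a direct proof, using the arc surgery of Hatcher~\cite{hatcher}.

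\begin{proposition}\label{model}
The natural map $\Mod(\Ass_G)\to\Sur_G$ is an isomorphism.
\end{proposition}

\begin{proof}
An element of $\Mod(\Ass_G)$ is a connected graph with vertices decorated by $\Ass_G$, taken modulo contractions of edges with distinct endpoints. Define a {\em cut system\/} on $X$ to be a finite family of disjoint proper arcs that avoid the teeth and cut $X$ into discs, with a section of $P$ over each arc. A decorated graph is the same as an isomorphism class of $G$-surfaces with teeth and a cut system. Every $X$ has a cut system, so the map is surjective.

Adding an arc, with any section, splits one disc in two. This is the inverse of an edge contraction and does not change the element of the envelope. It therefore suffices to connect two cut systems $\mathcal A,\mathcal B$ on $X$ by isotopies and by adding and removing arcs. Put them in general position. If they are disjoint, pass through $\mathcal A\cup\mathcal B$.

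Otherwise, follow an arc of $\mathcal B$ from one of its ends to its first intersection with $\mathcal A$, which lies on an arc $\alpha$. Let $\alpha'$ and $\alpha''$ run parallel to this initial segment and then parallel to the two halves of $\alpha$. Add them to $\mathcal A$. The arcs $\alpha,\alpha',\alpha''$ cut off a disc that meets $\alpha$ from one side only, so $\alpha$ can now be removed. The new system has one intersection with $\mathcal B$ fewer, and we conclude by induction.
\end{proof}

We may thus speak of the type, the genus and the fullness of an element of the envelope. We denote by $M_G(\sfS;\gamma)$ the set of full elements of $\Mod(\Ass_G)$ of type $\sfS$ and genus $\gamma$.

\begin{remark}
The remaining elements come from subgroups. Suppose the monodromy group of $X$ is conjugate to $H$, and choose a component $P_0\subset P$ with stabilizer $H$. It is a connected $H$-bundle, unique up to the action of the normalizer $N_G(H)$. The section at a tooth $s$ has the form $p_sg_s$ with $p_s$ a section of $P_0$ and $g_s\in G$, and the pair $(p_s,g_s)$ is unique up to $H$. Hence these elements of $\Mod(\Ass_G)\ar{S;g}$ form the set
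\[
(M\times_{H^S}G^S)/N_G(H),
\]
where $M$ is the set of full elements of $\Mod(\Ass_H)\ar{S;g}$. Nothing is lost by studying only full elements.
\end{remark}

\section{Modular envelopes and stable classes}

\begin{definition}
A {\em trivial handle\/} in a $G$-surface $X$ is a one-holed torus $T$ in its interior over which $P$ is trivial. We write $X/T$ for the $G$-surface in which $T$ is replaced by a disc, and call $X$ the {\em stabilization\/} of $X/T$.
\end{definition}

The stabilization of a given surface is well defined up to an isomorphism that is the identity over the boundary. It has the same type and the same monodromy group. So we have maps $M_G(\sfS;\gamma)\to M_G(\sfS;\gamma+1)$. Their colimit $M_G(\sfS;\infty)$ is the set of {\em stable classes}.

\begin{lemma}\label{tube}
Let $a\subset X$ be a non-separating simple closed curve with trivial holonomy. If $X\setminus a$ has the same monodromy group as $X$, then $a$ lies in a trivial handle $T$, and $X/T$ is the result of the surgery along $a$.
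\end{lemma}

\begin{proof}
Cut along $a$, cap the two new circles by discs with centres $p_\pm$, and extend the bundle. A lift of $a$ to $P$ determines points $\tilde p_\pm$ over $p_\pm$. By assumption they lie in the same component of the extended bundle. Join them by a path and project it.

The projection is homotopic, with fixed endpoints, to an embedded arc: put it in general position and slide its double points, one at a time, off the end $p_-$. We may assume that this arc meets the two discs in radii. It then closes up in $X$ to a simple closed curve that crosses $a$ once and lifts to a closed curve in $P$. A regular neighbourhood of the two curves is the required $T$.
\end{proof}

Commuting elements $t,t'\in G$ define a $G$-bundle on the torus, and hence a class $t\wedge t'\in H_2(G)$. Let $K_\sfS\subset H_2(G)$ be generated by those $t\wedge t'$ for which $t$ lies in the conjugacy class of an empty cycle of $\sfS$. Put
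\[
H_2(G)_\sfS:=H_2(G)/K_\sfS .
\]
The next statement is the version with teeth of the stable classifications of \cite{liv,CLP}, and its proof is the usual bordism argument.

\begin{proposition}\label{stable}
The set $M_G(\sfS;\infty)$ is non-empty if and only if $\sfS$ is admissible. In that case it is a torsor under $H_2(G)_\sfS$, which acts by connected sum with closed $G$-surfaces.
\end{proposition}

\begin{proof}
A $G$-surface with prescribed boundary exists exactly when the product of the boundary holonomies is a product of commutators. A connected sum with a suitable closed $G$-surface makes it full. This proves the first claim.

Let $X,X'$ be full of type $\sfS$. An isomorphism of their boundaries, respecting the bundles and the teeth, gives a closed $G$-surface $X\cup(-X')$ and so a class in $H_2(G)$. Composing the isomorphism with an automorphism $\psi$ changes this class by the class of the mapping torus of $\psi$.

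On a circle with teeth, $\psi$ is isotopic to the identity and contributes zero. The circles without teeth contribute an element of $K_\sfS$. Conversely, every generator of $K_\sfS$ is contributed by a bundle automorphism over one such circle. We thus obtain a well-defined class $\delta(X,X')\in H_2(G)_\sfS$, and each of its representatives in $H_2(G)$ is realized by some gluing. We have
\[
\delta(X,X')+\delta(X',X'')=\delta(X,X''),\qquad \delta(X\#Z,X)=[Z]
\]
for closed $Z$. In particular $\delta$ depends only on the stable classes. Every class in $H_2(G)$ has the form $[Z]$. It remains to show that $X$ and $X'$ have the same stable class if $\delta(X,X')=0$.

Choose the gluing so that $X\cup(-X')$ represents $0\in H_2(G)$. It then bounds a connected oriented $3$-manifold $W$ with a $G$-bundle. Regard $W$ as a cobordism from $X$ to $X'$ relative to the boundary, and build it from $1$-handles followed by $2$-handles. The middle surface arises from $X$ by attaching tubes. Their belt circles bound discs in $W$, so they have trivial holonomy. Since $X$ is full, Lemma~\ref{tube} shows that attaching each tube is a stabilization. Turning $W$ upside down, we see that the middle surface is also an iterated stabilization of $X'$.
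\end{proof}

Let $F_1,\dots,F_\ell$ be the composition factors of $G$. Put $\lambda_i:=1$ if $F_i$ is abelian and $\lambda_i:=\lceil\log_2|F_i|\rceil$ otherwise. For non-trivial $G$ define
\[
\sigma(G):=\min\Big\{2\lgG+2,\ \ \sum_i\lambda_i+\max_i\lambda_i+2\Big\},
\]
and for trivial $G$ put $\sigma(G):=0$. Thus $\sigma(G)\leq\ell+3$ if $G$ is solvable.

\begin{theorem}\label{main}
Let $G$ be a finite group and $\sfS$ an admissible $G$-multicyclic order. The map
\begin{equation}\label{themap}
M_G(\sfS;\gamma)\longrightarrow M_G(\sfS;\infty)
\end{equation}
from the full elements of $\Mod(\Ass_G)$ of type $\sfS$ and genus $\gamma$ to the $H_2(G)_\sfS$-torsor of stable classes is
\begin{itemize}
\item[(i)] surjective if $\gamma\geq\lgG$, and
\item[(ii)] bijective if $\gamma\geq\sigma(G)$.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $\sfS$ be admissible and $\gamma\geq\sigma(G)$. Then $\Mod(\Ass_G)$ has exactly $|H_2(G)_\sfS|$ full elements of type $\sfS$ and genus $\gamma$. It has exactly one if and only if $K_\sfS=H_2(G)$, for instance if the Schur multiplier of $G$ vanishes.
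\end{corollary}

For trivial $G$ this gives one element for each multicyclic order and each $\gamma\geq0$. These sets are the components of the non-$\Sigma$ envelope of the terminal non-$\Sigma$ cyclic operad, so we recover Markl's theorem.

Next take $S=\emptyset$ and let $\sfS_0$ be a single empty cycle with trivial holonomy. Then $K_{\sfS_0}=0$, and capping the boundary gives:

\begin{corollary}
Let $\Sigma_\gamma$ be the closed oriented surface of genus $\gamma$. The map $\rho\mapsto\rho_*[\Sigma_\gamma]$ from the mapping class group orbits of conjugacy classes of epimorphisms $\pi_1(\Sigma_\gamma)\to G$ to $H_2(G)$ is surjective for $\gamma\geq\lgG$ and bijective for $\gamma\geq\sigma(G)$.
\end{corollary}

\begin{example}
Let $G=(\Z/2)^\ell$, and let $\rho:\pi_1(\Sigma_\gamma)\to G$ be an epimorphism with $\rho_*[\Sigma_\gamma]=0$. Then $\rho^*$ embeds the $\ell$-dimensional space $H^1(G;\Z/2)$ as an isotropic subspace of $H^1(\Sigma_\gamma;\Z/2)$, so $\gamma\geq\ell$. Hence (\ref{themap}) is not surjective for $\sfS=\sfS_0$ and $\gamma<\ell$. The bound in (i) is therefore attained, and the bound $\ell+3$ for solvable groups cannot be lowered below $\ell$.
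\end{example}

The remaining three sections prove Theorem~\ref{main}. We first find a curve with trivial holonomy, then a trivial handle, and finally show that the choice of the handle does not matter.

\section{Curves with trivial holonomy}

\begin{proposition}\label{curve}
Let $X$ be a $G$-surface of genus $\gamma$ with one boundary circle. If no non-separating simple closed curve in $X$ has trivial holonomy, then $|G|>2^{\gamma-1}$.
\end{proposition}

The pigeonhole argument of~\cite{DT} compares $\gamma$ loops, any two of which differ by a simple loop. There are exponentially many simple loops of the form of subproducts, but two of them need not differ by a simple loop. We get around this by averaging over the mapping class group. The use of second moments of subproducts goes back to Erd\H os and R\'enyi~\cite{ER}.

The claim is obvious for $\gamma\leq1$. For the rest of this section we assume that $\gamma\geq2$, that $X$ satisfies the hypothesis of the proposition, and that $|G|\leq2^{\gamma-1}$. We shall reach a contradiction.

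\subsection*{Positive loops}
Represent $X$ as a disc with centre $*$, divided into $\gamma$ equal sectors numbered counterclockwise, with two interlaced bands attached to each sector. We do this so that the rotation by $2\pi/\gamma$ extends to $X$.

For a proper cyclic interval $J\subset\Z/\gamma$, let $X_J$ be the union of the sectors in $J$ and of their bands. The point $*$ lies on $\partial X_J$. Call a loop at $*$ {\em positive in $X_J$} if it is represented by a non-separating simple loop in $X_J$ whose outgoing end precedes its incoming end in the counterclockwise order.

The $i$th sector with its bands contains three positive loops $\omega_{i1},\omega_{i2},\omega_{i3}$ that meet only at $*$ and whose six ends occur in the order $1,2,3,1,2,3$. If $u,v$ are the positive loops through the first and the second band, one may take $uv^{-1},u,v$. We need three facts.
\begin{itemize}
\item[(L1)] The homeomorphisms of $X_J$ fixing its boundary act transitively on the homotopy classes of positive loops.
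\item[(L2)] Let $J_2$ be disjoint from $J_1$ and follow it immediately, and let $x,y$ be positive in $X_{J_1}$ and $X_{J_2}$, respectively. Then $xy$ is a non-separating simple loop. If $J=J_1\cup J_2$ is proper, then $x$, $y$ and $xy$ are positive in $X_J$.
\item[(L3)] For $j\ne k$, each of $\omega_{ij}\omega_{ik}^{-1}$ and $\omega_{ij}^{-1}\omega_{ik}$ is a positive loop in $X_{\{i\}}$ or the inverse of one.
\end{itemize}
The first is the change of coordinates principle for non-separating arcs. For (L2), join the incoming end of $x$ to the outgoing end of $y$. For (L3), join the two incoming ends, respectively the two outgoing ends. In each case no other end of the resulting loop lies between the two that were joined, so the loop is simple. It is non-separating because its class in homology modulo $2$ is non-zero.

\subsection*{Averaging}
Let $\mathcal O\subset\mathrm{Hom}(\pi_1(X,*),G)$ be the orbit of the holonomy of $X$ under all orientation-preserving homeomorphisms that fix $*$. These need not fix the boundary, so the rotation is among them. No $\rho\in\mathcal O$ kills a non-separating simple loop. We write $\mathbb E$ for the average over the finite set $\mathcal O$, and identify a loop $y$ with the function $\rho\mapsto\rho(y)$.

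Put $\theta:=4^{-\gamma}$. For functions $f,f'$ from $\mathcal O$ to the group ring $\mathbb R[G]$, with coefficients $f(t),f'(t)$, define
\[
\langle f,f'\rangle:=\mathbb E\Big[\sum_{t\in G}f(t)f'(t)-\theta\sum_{t\in G}f(t)\sum_{t\in G}f'(t)\Big].
\]
Since $\theta<1/|G|$, this is a positive definite inner product. It is unchanged when both arguments are multiplied on the right by the same $G$-valued function. It is also preserved by the anti-involution $f\mapsto f^*$ induced by $t\mapsto t^{-1}$.

For a cyclic interval $J=(i,i+1,\dots,k)$ put
\[
\beta_i:=\tfrac14(1+\omega_{i1}+\omega_{i2}+\omega_{i3}),\qquad
\mu_J:=\beta_i\beta_{i+1}\cdots\beta_k .
\]
By (L2), if $J$ is proper then $\mu_J$ is the average of $1$ and of $4^{|J|}-1$ loops positive in $X_J$. For $|J|=m$ let
\[
c_m:=\|\mu_J\|^2\quad(1\leq m\leq\gamma),\qquad
x_m:=\langle\mu_J,\mu_Jy\rangle=\langle\mu_J,\mu_Jy^{-1}\rangle\quad(1\leq m<\gamma).
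\]
Here $y$ is a positive loop in $X_{J'}$, where $J'$ is the interval complementary to $J$.

The number $x_m$ does not depend on $y$. This follows from (L1), because homeomorphisms supported in $X_{J'}$ permute $\mathcal O$ and fix the loops in $X_J$. By the rotational symmetry, $c_m$ and $x_m$ do not depend on $J$ either. The Cauchy--Schwarz inequality gives $x_m\leq c_m$.

The four terms of $\beta_i$ are distinct at every $\rho$, by (L3), and the coefficients of each $\mu_J$ add up to $1$. Hence
\begin{equation}\label{ends}
c_1=\tfrac14-\theta,\qquad c_m\geq\frac1{|G|}-\theta>0 .
\end{equation}

Let $|J|=m<\gamma$ and $i\notin J$. Expand $\|\mu_J\beta_i\|^2$ or $\|\mu_J\beta_i^*\|^2$ into sixteen terms, each with weight $1/16$. The four diagonal terms equal $c_m$, and the twelve others equal $x_m$ by (L3). Since $\mu_J\beta_i$ has squared norm $c_{m+1}$ when $i$ immediately follows $J$, we get
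\begin{equation}\label{rec}
\|\mu_J\beta_i\|^2=\|\mu_J\beta_i^*\|^2=\tfrac14(c_m+3x_m)=c_{m+1}.
\end{equation}

So $c_m$ drops by a factor close to $4$ unless $\mu_J$ is substantially correlated with its translates. The next lemma limits how large this correlation can be on two complementary subsurfaces at once. We write $x^+:=\max(x,0)$.

\begin{lemma}\label{bessel}
If $m,n\geq1$ and $m+n=\gamma$, then
\[
\frac{(x_m^+)^2}{c_m}+\frac{(x_n^+)^2}{c_n}\leq c_{n+1}.
\]
\end{lemma}

\begin{proof}
Let $J=(1,\dots,m)$ and $J'=(m+1,\dots,\gamma)$, and put
\[
A:=\mu_J,\qquad B:=\mu_{J'}^*,\qquad C:=AB .
\]
The sum $\sum_tA(t)B(t)$ is the coefficient of $1$ in $\mu_J\mu_{J'}$. This product is an average of $4^\gamma$ terms. One of them is $1$, and by (L2) all the others are non-separating simple loops, which have non-trivial holonomy. The coefficient therefore equals $\theta$, so $\langle A,B\rangle=0$.

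Expanding $\mu_{J'}^*$ gives
\[
\langle A,C\rangle=4^{-n}c_m+(1-4^{-n})x_m\geq x_m .
\]
Since $J$ is also the interval complementary to $J'$, the same computation gives
\[
\langle B,C\rangle=\langle\mu_{J'},\mu_{J'}\mu_J^*\rangle\geq x_n .
\]
Finally, right multiplication by $\beta_i^*$ does not increase norms, by the triangle inequality. So (\ref{rec}) yields
\[
\|C\|^2=\|\mu_{J'}\beta_m^*\cdots\beta_1^*\|^2\leq\|\mu_{J'}\beta_m^*\|^2=c_{n+1}.
\]
The lemma is now Bessel's inequality for $C$ and the orthogonal vectors $A$ and $B$.
\end{proof}

For $1\leq m\leq\gamma$ put $R_m:=\sqrt{c_m/c_{\gamma+1-m}}$, and let $\kappa:=\sqrt{15}/8<\frac12$.

\begin{lemma}\label{double}
For $1\leq m<\gamma$ one has $R_m-\kappa\geq2(R_{m+1}-\kappa)$.
\end{lemma}

\begin{proof}
Let $n:=\gamma-m$, $R:=R_m$ and $p:=x_n^+/c_n\in[0,1]$. Define $v\in[0,1)$ by $1-v^2=(1+3p)/4$, so that $p=1-\frac43v^2$. By (\ref{rec}) we have $c_{n+1}\leq(1-v^2)c_n$. Consequently
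\[
\frac{c_m}{c_n}=R^2\,\frac{c_{n+1}}{c_n}\leq(1-v^2)R^2 .
\]
Lemma~\ref{bessel} gives
\[
\frac{(x_m^+)^2}{c_mc_n}\leq1-v^2-p^2=\frac{v^2(15-16v^2)}9\leq\frac{15}9\,v^2(1-v^2).
\]
Multiplying these two estimates and taking square roots, we get $3x_m/c_n\leq\sqrt{15}\,v(1-v^2)R$. Since $\sqrt{15}\,v(1-v)\leq2\kappa$, formula (\ref{rec}) now shows that
\begin{align*}
4R_{m+1}^2=\frac{c_m+3x_m}{c_n}&\leq(1-v^2)R^2+2\kappa(1+v)R\\
&=(R+\kappa)^2-(vR-\kappa)^2 .
\end{align*}
Hence $2R_{m+1}\leq R+\kappa$, as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curve}]
If $\gamma=2h-1$, then $R_h=1$, and Lemma~\ref{double} gives
\[
R_1-\kappa\geq2^{h-1}(1-\kappa)>2^{(\gamma-3)/2}.
\]
If $\gamma=2h$, then $R_{h+1}=1/R_h$, and Lemma~\ref{double} gives $R_h(R_h+\kappa)\geq2$. On the other hand
\[
\Big(\kappa+\frac1{\sqrt2}\Big)\Big(2\kappa+\frac1{\sqrt2}\Big)=\frac{31+6\sqrt{30}}{32}<2,
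\]
because $1080<33^2$. So $R_h-\kappa>1/\sqrt2$, and again $R_1-\kappa>2^{(\gamma-3)/2}$. In both cases
\[
R_1^2>2^{\gamma-3}+\kappa^2=2^{\gamma-3}+\tfrac{15}{64}.
\]
But (\ref{ends}) and the assumption $|G|\leq2^{\gamma-1}$ imply
\[
R_1^2=\frac{c_1}{c_\gamma}\leq\frac{1/4}{2^{1-\gamma}-4^{-\gamma}}
=2^{\gamma-3}+\frac{1}{16(1-2^{-\gamma-1})}\leq2^{\gamma-3}+\tfrac1{12}.
\]
This is the desired contradiction.
\end{proof}

\section{Trivial handles}

Let $e(G)$ be the least non-negative integer such that every $G$-surface of genus $>e(G)$, full or not, contains a trivial handle. It vanishes for trivial $G$. By a {\em piece\/} of $X$ we mean a compact connected subsurface of its interior with exactly one boundary circle. Every surface contains a piece of the same genus.

\begin{proposition}\label{handle}
One has $e(G)\leq\lgG$. If $G$ has prime order, then $e(G)\leq1$.
\end{proposition}

\begin{proof}
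Let $X$ have genus $\gamma$, one boundary circle, monodromy group $H$, and no trivial handle. We prove by induction on $\gamma$ that $|H|>2^{\gamma-1}$, which implies the first claim. This is clear for $\gamma=0$. If no non-separating simple closed curve has trivial holonomy, we apply Proposition~\ref{curve} to the group $H$.

Otherwise let $a$ be such a curve. Choose a piece $X'$ of genus $\gamma-1$ disjoint from $a$, and let $H'\subset H$ be its monodromy group. If $H'=H$, Lemma~\ref{tube} produces a trivial handle, which is excluded. So $|H|\geq2|H'|>2^{\gamma-1}$ by the inductive assumption.

For $G$ of prime order, consider two disjoint one-holed tori. The kernel of any homomorphism $\Z^2\to G$ contains a primitive vector, so the first torus contains a non-separating curve with trivial holonomy. Either the second torus is a trivial handle, or its monodromy group is $G$ and Lemma~\ref{tube} applies.
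\end{proof}

Let $N$ be a normal subgroup of $G$. An {\em $N$-piece\/} is a piece over which the $G/N$-bundle $P/N$ is trivial. Over such a piece, $P$ is induced from an $N$-bundle, and the two bundles have the same trivial handles.

\begin{lemma}\label{enlarge}
In a $G$-surface of genus $\gamma$ with non-empty boundary, every $N$-piece lies in an $N$-piece of genus $\geq\gamma-e(G/N)$. Consequently
\[
e(G)\leq e(N)+e(G/N)\qquad\text{and}\qquad e(G)\leq\sum_i\lambda_i .
\]
\end{lemma}

\begin{proof}
If an $N$-piece $B$ has genus $<\gamma-e(G/N)$, its complement contains a handle $T$ that is trivial for $P/N$. Join $T$ to $B$ by an arc. A regular neighbourhood of the union is an $N$-piece whose genus is larger by one. Repeating this proves the first claim.

If $\gamma>e(N)+e(G/N)$, we can thus enlarge a disc to an $N$-piece of genus $>e(N)$, and this piece contains a trivial handle. The last inequality follows from Proposition~\ref{handle} by induction along a composition series.
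\end{proof}

\section{Cancellation of trivial handles}\label{sec:cancel}

All surfaces in this section have non-empty boundary. The {\em colour\/} of a trivial handle $T\subset X$ is the class of $X/T$ modulo isomorphisms that are the identity over $\partial X$. Isotopic handles have the same colour.

Let $r(G)$ be the least positive integer such that, in every $G$-surface of genus $\geq r(G)$, all trivial handles have the same colour. Its existence is part of Proposition~\ref{cancel} below. For trivial $G$, the classification of surfaces gives $r(G)=1$.

Fix an open interval $I$ in the boundary of a surface $Y$. A {\em tethered\/} piece is a piece together with an arc, otherwise disjoint from it, that joins its boundary to $I$. Isotopies may move the end of the arc within $I$. We use the following consequence of~\cite[Theorem~D]{putman}:

\begin{quote}
If $h\geq1$ and $Y$ has genus $\geq2h+1$, then any two tethered pieces of genus $h$ are connected by a sequence of such pieces in which consecutive terms are disjoint up to isotopy.
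\end{quote}

The passage from this statement to trivial handles also follows~\cite{putman}.

\begin{lemma}\label{connected}
Let $Q$ be a finite group and $Y$ a $Q$-surface of genus $\geq2e(Q)+3$. Any two tethered trivial handles in $Y$ are connected by a sequence of tethered trivial handles in which consecutive terms are disjoint up to isotopy.
\end{lemma}

\begin{proof}
Put $h:=e(Q)+1$. Each of the two given tethered handles is disjoint from some tethered piece of genus $h$. Connect these two pieces by a sequence as in Putman's theorem. Every term of the sequence contains a trivial handle, and we prolong the tether inside the piece to reach it.
\end{proof}

\begin{proposition}\label{cancel}
For a normal subgroup $N\subset G$ with quotient $Q$,
\[
r(G)\leq\max\big\{r(N)+e(Q),\ e(N)+2e(Q)+3\big\}.
\]
\end{proposition}

\begin{proof}
Let $X$ be a $G$-surface whose genus $\gamma$ is at least the right-hand side, and put $d:=e(N)+1$. Call an $N$-piece {\em large\/} if its genus is at least $d$. By Lemma~\ref{enlarge}, every $N$-piece lies in an $N$-piece $A$ of genus $\geq\gamma-e(Q)\geq\max\{r(N),d\}$.

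Any two trivial handles in such an $A$ have the same colour in $A$, by the definition of $r(N)$. They then have the same colour in $X$, since isomorphisms relative to $\partial A$ extend by the identity. It follows that a large $N$-piece contains trivial handles and that they all have the same colour. We call it the colour of the piece. Nested large $N$-pieces have the same colour.

We prove the following statement by downward induction on $j=d,\dots,0$:
\begin{itemize}
\item[$(*_j)$] All large $N$-pieces containing a given $N$-piece $C$ of genus $j$ have the same colour.
\end{itemize}
For $j=d$ they all have the colour of $C$. Let $j<d$ and assume $(*_{j+1})$. Let $Y$ be the closure of $X\setminus C$, equipped with the $Q$-bundle $P/N$ and an interval $I\subset\partial C$. Its genus is $\gamma-j\geq2e(Q)+3$.

For a tethered trivial handle $\tau$ of the $Q$-surface $Y$, a regular neighbourhood of $C\cup\tau$ is an $N$-piece of genus $j+1$. By $(*_{j+1})$, the large $N$-pieces containing it have a common colour, which we assign to $\tau$. If $\tau$ and $\tau'$ are disjoint, a regular neighbourhood of $C\cup\tau\cup\tau'$ is an $N$-piece, and so lies in a large one. Hence $\tau$ and $\tau'$ are assigned the same colour. By Lemma~\ref{connected}, this colour does not depend on $\tau$ at all. Every large $N$-piece containing $C$ has genus $>j$, so up to isotopy it contains some $C\cup\tau$. This proves $(*_j)$.

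Finally, every trivial handle of $X$ is an $N$-piece. It lies in a large $N$-piece, which after an isotopy contains a fixed disc. So $(*_0)$ shows that all trivial handles have the same colour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\gamma\geq e(G)$, every $G$-surface of genus $\gamma+1$ contains a trivial handle, so the stabilization $M_G(\sfS;\gamma)\to M_G(\sfS;\gamma+1)$ is surjective. The same holds in all higher genera, and therefore (\ref{themap}) is surjective. Proposition~\ref{handle} now gives (i). Together with Lemma~\ref{enlarge}, it also gives $e(G)\leq\sigma(G)$, which is the surjectivity in (ii).

Proposition~\ref{cancel}, with $N$ trivial, yields
\[
r(G)\leq2e(G)+3\leq2\lgG+3 .
\]
For non-trivial $G$, take instead $N$ to be a maximal normal subgroup, so that $Q$ is a composition factor, say $F_\ell$. Then $e(Q)\leq\lambda_\ell$ and $e(N)\leq\sum_{i<\ell}\lambda_i$. Induction on $\ell$ gives
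\[
r(G)\leq\sum_i\lambda_i+\max_i\lambda_i+3 .
\]
So $r(G)\leq\sigma(G)+1$, and this holds for trivial $G$ as well.

Let $\gamma\geq\sigma(G)$, and suppose that $X,X'\in M_G(\sfS;\gamma)$ have the same stabilization $Z$. Then $X\cong Z/T$ and $X'\cong Z/T'$ for two trivial handles $T,T'\subset Z$. The genus of $Z$ is at least $r(G)$, so $T$ and $T'$ have the same colour, and $X\cong X'$. All stabilization maps from genus $\sigma(G)$ on are thus injective. Hence (\ref{themap}) is injective, which proves (ii).
\end{proof}

\end{document}
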